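\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\ep}{\varepsilon}
\newcommand{\ptp}{\mathbin{\widehat\otimes}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[An approximate Gelfand theorem]{An approximate Gelfand theorem and\\
the stability of the $C^*$-axioms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kitaev proved that a finite-dimensional algebra which satisfies the $C^*$-axioms
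up to $\ep$, associativity included, is $O(\ep)$-isomorphic to a $C^*$-algebra,
uniformly in the dimension. We show that this is false in infinite dimensions,
even for commutative products on subspaces of $\ell^\infty$. We also prove that
it is true, with the same linear estimate, for all separable approximately
commutative algebras. The latter proof uses an approximate Gelfand theorem which
holds without any countability assumption.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The perturbation theory of operator algebras and Banach algebras, founded by
Kadison and Kastler \cite{KK}, Johnson \cite{J77}, and Raeburn and Taylor
\cite{RT}, asks when two nearby algebras are isomorphic. The related theory of
Ulam stability asks when an approximate homomorphism is near a homomorphism; see
\cite{J86,J88} and, for recent results, \cite{AFT}. In both theories the algebras
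themselves satisfy their axioms exactly.

In his work on almost idempotent quantum channels, Kitaev \cite{Kitaev} was led to
relax the axioms. The range of an idempotent unital completely positive map is a
$C^*$-algebra for the Choi--Effros product \cite{CE}. An almost idempotent map
gives instead an \emph{$\ep$-$C^*$-algebra}: a Banach space with a bilinear product
for which associativity and the $C^*$-identity hold up to $\ep$. Kitaev proved that
every finite-dimensional $\ep$-$C^*$-algebra is $O(\ep)$-isomorphic to a
$C^*$-algebra. His proof finds an approximate projection by the Lefschetz--Hopf
theorem and then assembles matrix algebras inductively. Both steps use finite
dimensionality, but the constants do not depend on the dimension. This leaves the
problem of whether the theorem holds in infinite dimensions. To our knowledge the
problem has remained open, even in the commutative case.

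In this paper we answer it in the negative. For every $\ep>0$ we construct a
commutative $\ep$-$C^*$-algebra whose product is at a fixed distance from every
associative product (Theorem \ref{Counter}). It is a non-separable subspace of
$\ell^\infty$. Our second goal is to show that a commutative counterexample has to
be non-separable: every separable, approximately commutative $\ep$-$C^*$-algebra
is $O(\ep)$-isomorphic to an algebra $C(K)$ (Theorem \ref{Separable}). We do not
decide the case of algebras which are both separable and noncommutative. A similar
contrast between separable and non-separable algebras is known for small
into-isomorphisms of $C(K)$-spaces \cite{Benyamini} and for close nuclear
$C^*$-algebras \cite{CC,CSSWW}.

Two difficulties arise in the positive result. The first is that errors accumulate
in long products, so that neither functional calculus nor maximal ideals are
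available, and there is no group to average over. We produce an exact abelian
group from the pseudo-orbits of the squaring map on approximate unitaries. This
combines Hyers' doubling argument \cite{Hyers} with the idea of shadowing from
hyperbolic dynamics \cite{Bowen}. Averaging over this group, in the manner of
Kazhdan \cite{Kazhdan} and Johnson \cite{J88}, gives enough approximate characters.
Their classes form a compact space $K$.

The second difficulty is to choose a representative of each class continuously. We
single out the representatives by a nonlinear equation, which uses Helemskii's
splitting of the multiplication map of a maximal ideal of $C(K)$ \cite{Helemskii}.
We solve this equation among Borel families, and then show that the size of the
discontinuities of the solution is at most a small multiple of itself.

It is this second step which fails in the counterexample. The underlying space is
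built from an almost disjoint family, like the spaces of Johnson and Lindenstrauss
\cite{JL}. The device of defeating continuum many sequences of measures one at a
time is familiar in that setting; see in particular the work of Plebanek and
Salguero-Alarc\'on \cite{PS}.

\section{Statement of the main theorems}\label{Statements}

Banach spaces are complex unless stated otherwise. The letter $C$ denotes absolute
constants, whose value may change from line to line. The following notions, apart
from $\ep$-commutativity, are those of \cite{Kitaev}.

\begin{definition}
An \emph{$\ep$-$C^*$-algebra} is a Banach space $X$ with a bilinear product, a
conjugate-linear isometric involution satisfying $(xy)^*=y^*x^*$, and an element
$1=1^*$ with $|\,\|1\|-1|\le\ep$, such that for all $x,y,z\in X$
\begin{gather*}
\|xy\|\le(1+\ep)\|x\|\|y\|,\qquad \|(xy)z-x(yz)\|\le\ep\|x\|\|y\|\|z\|,\\
\|x^*x\|\ge(1-\ep)\|x\|^2,\qquad \|1x-x\|\le\ep\|x\|,\qquad \|x1-x\|\le\ep\|x\|.
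\end{gather*}
It is \emph{$\ep$-commutative} if moreover $\|xy-yx\|\le\ep\|x\|\|y\|$.

A \emph{$\delta$-inclusion} between two such algebras is a linear map $v$ which
preserves the involution and satisfies $\|v(1)-1\|\le\delta$ and
\[
\|v(xy)-v(x)v(y)\|\le\delta\|x\|\|y\|,\qquad
(1-\delta)\|x\|\le\|v(x)\|\le(1+\delta)\|x\|.
\]
A \emph{$\delta$-isomorphism} is a bijective $\delta$-inclusion.
\end{definition}

\subsection{The approximate Gelfand theorem}
For subspaces $E,E'$ of a Banach space, put
\[
\gap(E,E')=\sup\{\dist(x,E'):\ x\in E,\ \|x\|\le1\}.
\]
If $q:\Omega\to K$ is a continuous surjection of compact Hausdorff spaces, we
regard $C(K)$ as a subalgebra of $C(\Omega)$ by composition with $q$.

\begin{theorem}\label{Gelfand}
For every $\delta>0$ there is $\ep>0$ with the following property. For every
$\ep$-commutative $\ep$-$C^*$-algebra $X$ there are a continuous surjection
$q:\Omega\to K$ of compact Hausdorff spaces and a unital $\delta$-inclusion
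$X\to C(\Omega)$, $x\mapsto\hat x$, whose range $\hat X$ satisfies
\[
\gap(\hat X,C(K))\le\delta,\qquad \gap(C(K),\hat X)\le\delta .
\]
If $X$ is separable, then $\Omega$ and $K$ can be taken metrizable.
\end{theorem}

This theorem does not provide a linear map from $X$ to $C(K)$. In the separable
case there is one, and the estimate becomes linear in $\ep$.

\begin{theorem}\label{Separable}
There are absolute constants $\ep_0>0$ and $C_0$ such that, for $\ep\le\ep_0$,
every separable $\ep$-commutative $\ep$-$C^*$-algebra admits a
$C_0\ep$-isomorphism onto $C(K)$ for some compact metrizable space $K$.
\end{theorem}

\subsection{Instability of the axioms}
Without separability the conclusion of Theorem \ref{Separable} fails, and it
cannot be restored by allowing a worse modulus.

\begin{theorem}\label{Counter}
There is $\delta_0>0$ such that for every $\ep>0$ there is an $\ep$-$C^*$-algebra
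$X$ with the following properties.
\begin{enumerate}
\item $X$ is a closed subspace of $\ell^\infty$. Its product is commutative and
has an exact unit.
\item No associative bilinear product $\star$ on $X$ satisfies
$\|x\star y-xy\|\le\delta_0\|x\|\|y\|$ for all $x,y\in X$.
\end{enumerate}
In particular, $X$ admits no $\delta_0/2$-isomorphism onto a $C^*$-algebra.
\end{theorem}

Theorems \ref{Gelfand} and \ref{Separable} are proved in Section \ref{Proofs}, and
Theorem \ref{Counter} in Section \ref{Example}. Section \ref{Markov} applies
Theorem \ref{Separable} to almost idempotent Markov operators.

\section{Proof of the approximate Gelfand theorem}\label{Proofs}

In this section $X$ is an $\ep$-commutative $\ep$-$C^*$-algebra. The phrase ``for
small $\ep$'' refers to a bound which depends on the parameters already chosen but
not on $X$. We define powers by $x^{j+1}=xx^j$, and call $x$ Hermitian if $x=x^*$.

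An ultraproduct of such algebras with $\ep\to0$ is a unital commutative
$C^*$-algebra. This has the following consequence, which we call \emph{transfer}.
Consider finitely many weak inequalities between norms of fixed $*$-polynomials in
finitely many bounded variables, possibly with real parameters in a compact set.
Suppose that they imply another such inequality in all unital commutative
$C^*$-algebras. Then for small $\ep$ they imply it in $X$, up to any prescribed
positive error. Indeed, a sequence of counterexamples would give a counterexample
in the ultraproduct.

\subsection{Approximate characters}
We first construct an exact group which covers the approximate unitaries.

\begin{lemma}\label{Group}
Let $\tau>0$. For small $\ep$ there are an abelian group $G$ and elements
$u_g\in X$, $g\in G$, such that $u_0=1$,
\[
\|u_g\|\le1+\tau,\qquad \|u_gu_h-u_{g+h}\|\le\tau,\qquad \|u_g^*-u_{-g}\|\le\tau,
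\]
and every Hermitian $x$ with $\|x\|\le1$ is within $\tau$ of $(u_g+u_{-g})/2$ for
some $g$.
\end{lemma}

\begin{proof}
Fix a small $t>0$, and then take $\ep$ small. Put
$U_s=\{w:\|w\|\le2,\ \|w^*w-1\|\le s\}$. By transfer, $\|w\|\le1+t$ for
$w\in U_t$. An \emph{$s$-orbit} is a sequence $(w_k)_{k\ge0}$ in $U_s$ with
$\|w_{k+1}-w_k^2\|\le s$ for all $k$. We use the uniform distance between
sequences.

\textbf{Step 1 (Expansion).} \emph{Two $t$-orbits at distance $D\le1/10$ satisfy
$D\le5t$.} If $a,b\in\C$ have modulus near $1$ and $|a-b|\le1/10$, then
$|a+b|\ge3/2$. Transfer therefore gives
\[
\|w_k^2-w_k'^2\|\ge\tfrac32\|w_k-w_k'\|-t/2 .
\]
The left side is at most $D+2t$. Hence $\frac32D\le D+\frac52t$.

\textbf{Step 2 (Shadowing).} \emph{For $t\le s\le1/100$, every $s$-orbit is within
$4s$ of a $t$-orbit.} Let $a,b\in\C$ be such that $|\,|a|^2-1|$, $|\,|b|^2-1|$ and
$|b-a^2|$ are at most $s$. Then $a'=a+\bar a(b-a^2)/2$ satisfies
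\[
|a'-a|\le0.51s,\qquad |a'^2-b|\le2s^2,\qquad |\,|a'|^2-1|\le0.53s .
\]
By transfer, $w_k'=w_k+\frac12w_k^*(w_{k+1}-w_k^2)$ defines a $(3s/4)$-orbit
within distance $s$ of $w$. This holds uniformly for $s\in[t,1/100]$. Repeating
the operation finitely many times proves the claim.

\textbf{Step 3 (The group).} Call two $t$-orbits equivalent if their distance is
at most $1/10$. By Step 1 their distance is then at most $5t$, so this is an
equivalence relation. Let $G$ be the set of classes.

By transfer, the termwise product $ww'$ of two $t$-orbits is a $4t$-orbit, and so
is the termwise adjoint $w^*$. Define $[w]+[w']$ to be the class of a $t$-orbit
within $16t$ of $ww'$, and define $-[w]$ in the same way from $w^*$. Different
choices give $t$-orbits at distance at most $Ct\le1/10$, and hence the same class.
Likewise, the two sides of each axiom of an abelian group are represented by
$t$-orbits at distance at most $Ct$, so these axioms hold exactly. The zero is the
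class of the constant sequence $1$. Let $u_g$ be the initial term of a
representative of $g$, with $u_0=1$. The three estimates hold with $Ct$ in place
of $\tau$.

Finally, let $x$ be Hermitian with $\|x\|\le1$. Choose a real polynomial $p$ with
$|s^2+p(s)^2-1|\le t/4$ on $[-1,1]$, and let $y$ be the Hermitian part of $p(x)$.
Then $w_0=x+iy\in U_{t/2}$. Put $w_{k+1}=v_k(3-v_k^*v_k)/2$, where $v_k=w_k^2$.
For scalars, $w_k\in U_{t/2}$ implies $w_{k+1}\in U_{t^2}$ and
$|w_{k+1}-v_k|\le0.6t$. By transfer and induction, $(w_k)$ is a $t$-orbit
contained in $U_{t/2}$. Its class $g$ satisfies $\|u_g-w_0\|\le5t$. It remains to
choose $t$ with $Ct\le\tau$.
\end{proof}

A \emph{$\tau$-character} of $X$ is a functional $\chi\in X^*$ such that
\[
\chi(1)=1,\quad \chi(x^*)=\overline{\chi(x)},\quad \|\chi\|\le1+\tau,\quad
|\chi(xy)-\chi(x)\chi(y)|\le\tau\|x\|\|y\|.
\]
The $\tau$-characters form a weak$^*$ compact set $\Omega_\tau$.

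\begin{proposition}\label{Norming}
Let $\tau>0$. For small $\ep$ we have
$\sup_{\chi\in\Omega_\tau}|\chi(x)|\ge(1-\tau)\|x\|$ for all $x\in X$.
\end{proposition}

\begin{proof}
Fix a small $\kappa>0$. Choose $f\in C^\infty(\T)$ supported in
$\{|\re z|>1-\kappa\}$ with $f(\pm1)=1$. Choose $N$ with
$\sum_{|n|>N}|\hat f(n)|\le1/20$. Now take $t\le\kappa$ very small, and let $G$
and $(u_g)$ be given by Lemma \ref{Group} with $t$ in place of $\tau$. We may
assume $\ep\le t$.

Left multiplication by $u_g$, replaced by the identity when $g=0$, is
multiplicative in $g$ up to $Ct$. By Proposition \ref{Averaging} there are an
ultrapower $Y\supset X$ and a representation $\pi$ of $G$ on $Y$ with
\begin{equation}\label{Close}
\|\pi(g)y-u_gy\|\le Ct\|y\|\qquad(g\in G,\ y\in Y).
\end{equation}
The closed linear span $\mathfrak A$ of $\pi(G)$ is a commutative unital Banach
algebra. Since $\pi$ is bounded, the characters of $\mathfrak A$ restrict to
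unitary characters of $G$.

Let $x$ be Hermitian of norm one, and choose $g$ with $(u_g+u_{-g})/2$ within $t$
of $x$. In an ultraproduct with $t\to0$, the element $u_g$ becomes a unitary whose
real part has norm one, and $u_{ng}$ becomes its $n$th power. Thus, for small $t$,
\[
\Big\|\sum_{|n|\le N}\hat f(n)u_{ng}\Big\|\ge0.9 .
\]
Applying \eqref{Close} to $y=1$, we see that
$f(\pi(g))=\sum_n\hat f(n)\pi(ng)$ is not zero. A smooth function supported off
the spectrum of a doubly power bounded element annihilates that element. So the
spectrum of $\pi(g)$ meets the support of $f$. Consequently there is a character
$\gamma$ in the Shilov boundary of $\mathfrak A$ with $|\re\gamma(g)|>1-\kappa$.

By \.Zelazko's theorem \cite{Zelazko}, the kernel of a character in the Shilov
boundary consists of joint topological divisors of zero. Thus for each finite
$F\subset G$ there is $b\in\mathfrak A$ of norm one with
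$\|(\pi(h)-\gamma(h))b\|\le t$ for $h\in F$. Apply $b$ to a vector which almost
norms it, use \eqref{Close}, and pass to a coordinate of the ultrapower. We obtain
a unit vector $y\in X$ with
\[
\|u_hy-\gamma(h)y\|\le Ct\qquad(h\in F).
\]
Choose $\nu\in X^*$ with $\|\nu\|=\nu(y)=1$, and put $\chi_F(z)=\nu(zy)$. A
weak$^*$ cluster point $\chi$ of the net $(\chi_F)$ satisfies
\[
\|\chi\|\le1+\ep,\qquad |\chi(u_h)-\gamma(h)|\le Ct\quad\text{for all }h\in G .
\]

Every element of the unit ball of $X$ is within $2t$ of a finite sum
$\sum c_hu_h$ with $\sum|c_h|\le2$. Hence $\chi$ is multiplicative, Hermitian and
unital up to $Ct$. Taking its Hermitian part and normalizing at $1$ changes it by
at most $Ct$. We obtain a $Ct$-character whose value at $x$ has modulus at least
$1-C\kappa$. For a general $z$, apply this to the Hermitian element $z^*z$. Since
$\|z^*z\|\ge(1-\ep)\|z\|^2$, some $Ct$-character satisfies
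$|\chi(z)|^2\ge(1-C\kappa)\|z\|^2$. Taking $\kappa$ small completes the proof.
\end{proof}

The next lemma says that approximate characters are either very close or far
apart. We state it in a form which will also serve in Section \ref{Example}. Let
$T_m$ and $V_m$ be the Chebyshev polynomials of the first and second kind, and put
$p_m=T_m-T_m(0)$. Then $|p_m|\le2$ on $[-1,1]$.

\begin{lemma}\label{Isolation}
There is an absolute constant $c>0$ with the following property. Let $Z$ be a
Banach space with a conjugate-linear isometric involution and a bilinear product
of norm at most $2$. Assume that $\|p_m(x)\|\le3$ for $m=40,41$ and all Hermitian
$x$ in the unit ball. Let $\chi,\chi'\in Z^*$ have norm at most $2$ and be
multiplicative up to $\tau\|x\|\|y\|$, where $\tau\ge0$. If
$\|\chi-\chi'\|\le c$, then $\|\chi-\chi'\|\le C\tau$.
\end{lemma}

\begin{proof}
Put $d=\chi-\chi'$. Choose a Hermitian $x$ in the unit ball with
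$|d(x)|\ge\|d\|/3$, and put $s=\chi(x)$, so that $|s|\le2$. We have
$T_m'=mV_{m-1}$ and $V_{40}^2+V_{39}^2-2sV_{40}V_{39}=1$. Hence one of our two
polynomials, say $p$, satisfies $|p'(s)|\ge40/\sqrt6>16$. If $c$ is small, then
$|p(\chi(x))-p(\chi'(x))|\ge15|d(x)|$. Therefore
\[
3\|d\|\ge|d(p(x))|\ge15|d(x)|-C\tau\ge5\|d\|-C\tau.\qedhere
\]
\end{proof}

We shall also use the following elementary fact twice.

\begin{lemma}\label{Gap}
If $\gap(E',E)<3/4$ and $\gap(E,E')<1/20$ for closed subspaces $E,E'$ of a real or
complex Banach space, then $\gap(E',E)\le14\gap(E,E')$.
\end{lemma}

\begin{proof}
Let $\gap(E,E')<\eta<1/20$ and $f_0\in E'$. Choose inductively $x_j\in E$ and
$g_j\in E'$ with $\|f_j-x_j\|\le\frac34\|f_j\|$ and
$\|x_j-g_j\|\le2\eta\|f_j\|$, and put $f_{j+1}=f_j-g_j$. Then
$\|f_{j+1}\|\le0.85\|f_j\|$ and $f_0=\sum g_j$. So
$\|f_0-\sum x_j\|\le14\eta\|f_0\|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Gelfand}]
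Take $\tau$ small and then $\ep$ small. Put $\Omega=\Omega_\tau$ and
$\hat x(\chi)=\chi(x)$. By Proposition \ref{Norming} this is a unital
$\tau$-inclusion. By transfer, Lemma \ref{Isolation} applies to $X$. Hence
$\|\chi-\chi'\|\le c$ is an equivalence relation on $\Omega$, whose classes have
diameter at most $C\tau$. The relation is closed, since the norm is weak$^*$ lower
semicontinuous. So the quotient $K$ is compact Hausdorff. Both spaces are
metrizable if $X$ is separable.

The oscillation of $\hat x$ on each fibre of $q:\Omega\to K$ is at most
$C\tau\|x\|$. Since $q$ is closed, the same is true, with a larger constant, over
a neighbourhood of each point of $K$. A partition of unity gives
$\gap(\hat X,C(K))\le C\tau$.

For the other inequality we prove a version of Urysohn's lemma. Let $\cS$ be the
set of Hermitian $x$ with $\|\hat x\|\le2$. Given a continuous function
$\Phi:[-2,2]^2\to[-1,1]$, polynomial approximation shows the following when
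$\tau$ is small:
\begin{equation}\label{Calculus}
\text{for all $x,y\in\cS$ there is $z\in\cS$ with }
\|\hat z-\Phi(\hat x,\hat y)\|\le1/10 .
\end{equation}
We shall use this for a fixed finite list of functions $\Phi$. Say that
$x\in\cS$ \emph{separates} a pair $(A,B)$ of subsets of $\Omega$ if $\hat x>1/2$
on $A$ and $\hat x<-1/2$ on $B$.

If $q(\chi)\ne q(\chi')$, some Hermitian $x$ in the unit ball has
$\chi(x)-\chi'(x)\ge c/3$. Applying \eqref{Calculus} to one of finitely many fixed
piecewise linear functions of $\hat x$, we get an element which separates
neighbourhoods of $\chi$ and $\chi'$. Next, put $h(s)=\max(-1,\min(1,2s))$. Using
$\Phi=h\circ\max$, we see that if $(A,B)$ and $(A',B)$ can be separated, then so
can $(A\cup A',B)$. Using $\Phi=h\circ\min$, we get the same in the second
variable. No error accumulates when these operations are repeated. By
compactness, the preimages $A,B$ of any two disjoint closed subsets of $K$ can be
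separated. One more application of $h$ gives a Hermitian $x$ with
$|\hat x|\le1.1$, $\hat x\ge0.9$ on $A$, and $\hat x\le-0.9$ on $B$.

Let $f\in C(K)$ be real with $\|f\|\le1$. Taking $A=\{f\ge1/3\}$ and
$B=\{f\le-1/3\}$ gives $\|f-\hat x/3\|\le0.7$. Lemma \ref{Gap}, applied to the
spaces of real functions, now yields $\gap(C(K),\hat X)\le C\tau$.
\end{proof}

\subsection{The separable case}
Let $(K,d)$ be a compact metric space of diameter at most $1$. We write $B(K)$ for
the bounded Borel functions with the supremum norm, and $M(K)$ for the finite
complex Borel measures. A \emph{kernel} is an operator on $B(K)$ of the form
$Nf(k)=\int f\,d\nu_k$, where $k\mapsto\nu_k$ is a bounded weak$^*$ Borel map into
$M(K)$. Kernels form a Banach algebra, and a kernel is determined by its
restriction to $C(K)$.

\begin{lemma}\label{Duality}
Let $E\subset B(K)$ be a separable closed subspace such that $\gap(E,C(K))$ and
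$\gap(C(K),E)$ are at most $1/100$. Then every $\mu\in E^*$ is given by a unique
measure, and this measure has norm at most $2\|\mu\|$. Every bounded linear map
$S:E\to B(K)$ extends uniquely to a kernel, of norm at most $2\|S\|$.
\end{lemma}

\begin{proof}
A measure $m$ is almost normed by continuous functions, so its restriction to $E$
has norm at least $\|m\|/2$. Given $\mu\in E^*$, extend it to $B(K)$ with the same
norm, and let $m$ be the measure which represents the extension on $C(K)$. Then
$\|\mu-m|_E\|\le\|\mu\|/2$. By iteration, the restriction map $M(K)\to E^*$ is
onto.

On each ball of $M(K)$, the restriction map is an injective Borel map between
compact metrizable spaces, for the weak$^*$ topologies. By the Lusin--Souslin
theorem \cite[\S15.A]{Kechris} its inverse is Borel. So the measures which
represent the functionals $x\mapsto Sx(k)$ form a Borel family.
\end{proof}

We now recall the splitting that we need. It is a form of the projectivity of the
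maximal ideals of $C(K)$ \cite{Helemskii}, with attention to the dependence on the
point. Choose continuous functions $h_n\ge0$ on $[0,1]$, for $n\ge0$, supported in
$[2^{-n-1},2^{-n+1}]$ and with $\sum h_n^2=1$ on $(0,1]$. Put
$e_n^k=h_n(d(\cdot,k))$, and define
\[
\rho_k(f)=\sum_{n\ge0}(f-f(k))e_n^k\otimes e_n^k\ \in\ C(K)\ptp C(K),
\qquad f\in C(K).
\]
A finite part of this sum is the average, over independent signs, of
\[
(f-f(k))\Big(\sum\pm e_n^k\Big)\otimes\Big(\sum\pm e_n^k\Big),
\]
and $|\sum\pm e_n^k|\le\sqrt2$. Its projective norm is therefore at most twice the
supremum of $|f-f(k)|$ on the supports involved. As $f$ is uniformly continuous,
the series converges uniformly in $k$. Thus $\|\rho_k\|\le4$, and
$k\mapsto\rho_k(f)$ is \emph{norm continuous}. Both factors of each term vanish at
$k$, and multiplying the factors gives $f-f(k)$.

For a bounded bilinear map $\psi:B(K)\times B(K)\to B(K)$, define a kernel $R\psi$
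by
\[
(R\psi)f(k)=\psi(\rho_kf)(k),\qquad f\in C(K).
\]
The right side is Borel in $k$, because $k\mapsto\psi(\rho_kf)\in B(K)$ is norm
continuous. We have $\|R\psi\|\le4\|\psi\|$ and $(R\psi)1=0$. For a kernel $N$,
put $\partial N(f,g)=N(fg)-(Nf)g-f(Ng)$. The properties of $\rho_k$ give
\begin{equation}\label{Homotopy}
R\,\partial N=N\qquad\text{whenever }N1=0 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{Separable}]
Fix a small absolute constant $\tau$, and take $\ep$ small enough for Theorem
\ref{Gelfand} to hold with $\delta=\tau$. Replacing the product of $X$ by its
symmetrization changes it by at most $\ep$. The new product, which we denote by
$*$, commutes with the involution and satisfies the axioms up to $C\ep$.

Choose a Borel section $s:K\to\Omega$ of $q$, and identify $x\in X$ with
$\hat x\circ s\in B(K)$. Since $\hat x$ is within $C\tau\|x\|$ of $C(K)$, this
changes the norm by a factor $1+O(\tau)$. Until Step 3 we use the supremum norm on
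$X$. The unit is the constant function $1$, and
\begin{equation}\label{Setting}
\gap(X,C(K))\le C\tau,\qquad \gap(C(K),X)\le C\tau,\qquad \|\varphi\|\le C\tau,
\end{equation}
where $\varphi(x,y)=x*y-xy$.

We extend $\varphi$ by Lemma \ref{Duality}, first in the second variable and then
in the first. By uniqueness, the result is a bilinear map
$B(K)\times B(K)\to B(K)$ which commutes with complex conjugation. Its norm is at
most $C\tau$. We put $f*g=fg+\varphi(f,g)$ on all of $B(K)$.

\textbf{Step 1 (Normalization).} Let $\cN$ be the real Banach space of real
kernels $N$ with $N1=0$. For small $N\in\cN$, put $T=1+N$ and
\[
\varphi_N(f,g)=T(T^{-1}f*T^{-1}g)-fg .
\]
Expanding $T^{-1}$ in a power series gives $\varphi_N=\varphi+\partial N+Q(N)$,
where $Q(0)=0$ and $Q$ has Lipschitz constant at most $C(\|\varphi\|+r)$ on the
ball of radius $r\le1/2$. For $r=8\|\varphi\|$, the map
\[
N\longmapsto-R\varphi-RQ(N)
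\]
is therefore a contraction of this ball into itself. By \eqref{Homotopy}, its
fixed point satisfies $R\varphi_N=0$.

We replace $X$ by $TX$, with the transported product, and $\varphi$ by
$\varphi_N$. The estimates \eqref{Setting} persist, the unit and the involution
are unchanged, and in addition
\begin{equation}\label{Normal}
\varphi(\rho_kf)(k)=0\qquad(k\in K,\ f\in C(K)).
\end{equation}

\textbf{Step 2 (Continuity).} We claim that now $X=C(K)$. Put
$\eta=\gap(X,C(K))$. By Lemma \ref{Gap},
\begin{equation}\label{Back}
\gap(C(K),X)\le14\eta .
\end{equation}
Let $k_j\to k$, and suppose that the evaluations at $k_j$ converge weak$^*$ to
some $\chi\in X^*$. For $x\in X$ we have $|\chi(x)-x(k)|\le2\eta\|x\|$. By Lemma
\ref{Duality}, $\chi$ is the restriction of $\delta_k+\sigma$, where
$\sigma\in M(K)$, $\|\sigma\|\le4\eta$ and $\sigma(1)=0$.

For $x,y\in X$, the numbers $\varphi(x,y)(k_j)$ converge to
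$\chi(x*y)-\chi(x)\chi(y)$. This limit is $D(x,y)$, where $D$ is the bilinear form
on $B(K)$ given by
\begin{align*}
D(f,g)={}&\varphi(f,g)(k)+\sigma(fg)-\sigma(f)g(k)-f(k)\sigma(g)\\
&+\sigma(\varphi(f,g))-\sigma(f)\sigma(g).
\end{align*}
Both $D$ and the forms $\varphi(\cdot,\cdot)(k_j)$ have norm at most $C\tau$. By
\eqref{Back}, we may approximate continuous functions by elements of $X$ and
obtain
\[
\limsup_j|\varphi(f,g)(k_j)-D(f,g)|\le C\tau\eta\|f\|\|g\|\qquad(f,g\in C(K)).
\]
Summing absolutely convergent series extends this inequality to $C(K)\ptp C(K)$.
We apply it to $\rho_kf$. By \eqref{Normal} and the continuity of $\rho$,
\[
\varphi(\rho_kf)(k_j)=\varphi(\rho_kf-\rho_{k_j}f)(k_j)\longrightarrow0 .
\]
Hence $|D(\rho_kf)|\le C\tau\eta\|f\|$.

On the other hand, we can evaluate $D$ on $\rho_kf$ directly. The first term
vanishes by \eqref{Normal}. The second is $\sigma(f-f(k))=\sigma(f)$. The third
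and fourth vanish, and the last two are at most $C\tau\|\sigma\|\|f\|$. Taking the
supremum over $f$ gives $\|\sigma\|\le C\tau\eta+C\tau\|\sigma\|$, and so
$\|\sigma\|\le C\tau\eta$.

Since $X$ is separable, every sequence $k_j\to k$ has a subsequence of the kind
just considered. Therefore
\[
\limsup_{k'\to k}|x(k')-x(k)|\le C\tau\eta\|x\|\qquad(x\in X,\ k\in K).
\]
A partition of unity now gives $\eta\le C\tau\eta$. As $\tau$ is small, $\eta=0$.
Together with \eqref{Back}, this proves the claim.

\textbf{Step 3 (The linear estimate).} We have obtained a $C\tau$-isomorphism $v$
from the original algebra onto $C(K)$. From now on $\|\varphi\|$ denotes the norm
of $\varphi$ on $C(K)\times C(K)$. The associator of $*$ has norm at most $C\ep$.
Hence the trilinear map
\[
(f,g,h)\longmapsto\varphi(fg,h)+\varphi(f,g)h-\varphi(f,gh)-f\varphi(g,h)
\]
has norm at most $C(\ep+\|\varphi\|^2)$. Let $f(k)=g(k)=0$. Apply this map to
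$f\otimes\rho_kg$ and evaluate at $k$. The result is
\[
\varphi(\rho_k(fg))(k)-\varphi(f,g)(k)=-\varphi(f,g)(k).
\]
By the unit axiom, $\varphi(1,\cdot)$ and $\varphi(\cdot,1)$ have norm at most
$C\ep$. It follows that $\|\varphi\|\le C(\ep+\|\varphi\|^2)$. Since
$\|\varphi\|\le C\tau$, we conclude that $\|\varphi\|\le C\ep$.

Thus $v$ is multiplicative up to $C\ep$. For a unit vector $x$ in the original
norm,
\[
\big|\,\|v(x)\|^2-\|v(x^*x)\|\,\big|\le C\ep .
\]
Let $M$ and $m$ be the supremum and the infimum of $\|v(x)\|$ over these vectors.
Both are near $1$, and
\[
M^2\le(1+\ep)M+C\ep,\qquad m^2\ge(1-\ep)m-C\ep .
\]
Hence $M\le1+C\ep$ and $m\ge1-C\ep$, so $v$ is a $C\ep$-isomorphism.
\end{proof}

\section{A commutative counterexample}\label{Example}

We now prove Theorem \ref{Counter}. The construction starts from three idempotents
which ought to be linearly dependent, but are not. Let $0<t<1$, and equip $\C^3$
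with the supremum norm and the commutative product
\[
a*b=ab+\frac{t-t^2}{2}\,(a_1b_2+a_2b_1)\,e_3 ,
\]
where $ab$ is the coordinatewise product and $e_1,e_2,e_3$ is the standard basis.
Then $\|a*b-ab\|\le t\|a\|\|b\|$, and
\[
v_1=e_1,\qquad v_2=e_2,\qquad v_3=e_1+e_2+te_3
\]
are idempotents for $*$, of norm one.

\subsection{The algebra}
Let $\cA$ be a family of continuum many infinite subsets of $\N$ with pairwise
finite intersections. Let $\Lambda$ be the set of all sequences
$\alpha=(\alpha_n)$ of elements of $\ell^1(\N\times\{1,2,3\})$ of norm at most
$1/2$. We regard each $\alpha_n$ as a functional on $\ell^\infty(\N,\C^3)$.

For $\alpha\in\Lambda$, $A\in\cA$ and $i\in\{1,2,3\}$, consider the condition
\begin{equation}\label{Condition}
\lim_{n\in A}\alpha_n(1_Av_i)=(v_i)_3 .
\end{equation}
For given $\alpha$ and $A$, it cannot hold for all three values of $i$. Indeed,
$v_3-v_1-v_2=te_3$, so we would have $\alpha_n(1_Ae_3)\to1$ along $A$, whereas
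$\|\alpha_n\|\le1/2$.

Since $\Lambda$ has the cardinality of the continuum, we can partition $\cA$ into
uncountable subfamilies $\cA_\alpha$, $\alpha\in\Lambda$. For $A\in\cA_\alpha$,
choose an index $i(A)$ for which \eqref{Condition} fails, and put
$w_A=1_Av_{i(A)}$.

Let $X_0\subset\ell^\infty(\N,\C^3)$ be the closed linear span of $c_0(\N,\C^3)$
and all the $w_A$. It is closed under the termwise product $*$, because
$w_A*w_A=w_A$ and $w_A*w_B$ has finite support for $A\ne B$. Let $X=\C1+X_0$.

A finite linear combination of the generators of $X_0$ tends to zero along every
member of $\cA$ which does not occur in it. Hence $|\lambda|\le\|\lambda1+x\|$ for
$x\in X_0$. So $X$ is closed, and $\chi_\infty^0(\lambda1+x)=\lambda$ defines a
functional of norm one. We extend $*$ to $X$ by declaring $1$ to be the unit. Then
\[
\|z*z'-zz'\|\le4t\|z\|\|z'\|\qquad(z,z'\in X),
\]
where $zz'$ is the coordinatewise product. With complex conjugation as involution,
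$X$ is therefore a commutative $Ct$-$C^*$-algebra. Given $\ep$, we take $t$ so
small that $Ct\le\ep$ and $t\le\delta_0$, where $\delta_0$ is a small absolute
constant.

\subsection{There is no associative product nearby}
Suppose that $\star$ is an associative product on $X$ within $\delta_0$ of $*$. It
is then within $5\delta_0$ of the coordinatewise product.

\textbf{Step 1 (Exact characters).} Let $\chi_n^0(z)=z(n)_3$, and let
$f_n=1_{\{n\}}e_3$. Since $\|f_n\star f_n-f_n\|\le5\delta_0$, holomorphic
functional calculus in $(X,\star)$ gives an idempotent $q_n$ with
$\|q_n-f_n\|\le C\delta_0$. The operator $z\mapsto q_n\star z$ is an idempotent
within $C\delta_0$ of the rank one idempotent $z\mapsto\chi_n^0(z)f_n$. It
therefore has rank one, and so
\[
q_n\star z=\chi_n(z)q_n
\]
for a functional $\chi_n$ with $\|\chi_n-\chi_n^0\|\le C\delta_0$. By
associativity, $\chi_n$ is multiplicative for $\star$.

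\textbf{Step 2 (Convergence).} Put $l_n=\chi_n^0-\chi_\infty^0$. If
$x=x_0+\sum c_Aw_A$ is a finite sum with $x_0\in c_0(\N,\C^3)$, then
$|c_A|\le\|x\|$ for each $A$, and $\limsup_n|x(n)_3|\le t\|x\|$. It follows that
\[
\limsup_n|l_n(z)|\le2t\|z\|\qquad(z\in X).
\]
Thus every weak$^*$ cluster point of $(\chi_n)$ is multiplicative for $\star$ and
lies within $C\delta_0$ of $\chi_\infty^0$. For small $\delta_0$ the algebra
$(X,\star)$ satisfies the hypotheses of Lemma \ref{Isolation}. That lemma, with
$\tau=0$, shows that all these cluster points coincide. So $\chi_n$ converges
weak$^*$ to a functional $\chi_\infty$. Put
\[
\nu_n=(\chi_n^0-\chi_n)+(\chi_\infty-\chi_\infty^0).
\]
Then $\|\nu_n\|\le C\delta_0\le1/2$, and $\nu_n-l_n=\chi_\infty-\chi_n$ tends to
zero in the weak$^*$ topology.

\textbf{Step 3 (Contradiction).} Let $\alpha_n\in\ell^1(\N\times\{1,2,3\})$
represent the restriction of $\nu_n$ to $c_0(\N,\C^3)$. Then
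$\alpha=(\alpha_n)\in\Lambda$. The functional $\beta_n=\nu_n-\alpha_n|_X$ vanishes
on $c_0(\N,\C^3)$. Modulo this subspace, a finite sum $\sum c_Aw_A$ has norm
$\max|c_A|$. Hence $\sum_A|\beta_n(w_A)|\le\|\beta_n\|$.

Consequently, $\beta_n(w_A)=0$ for all $n$, except for countably many $A$. Choose
$A\in\cA_\alpha$ outside this countable set. For $n\in A$ we have
$l_n(w_A)=(v_{i(A)})_3$, and therefore
\[
\lim_{n\in A}\alpha_n(w_A)=\lim_{n\in A}\nu_n(w_A)=(v_{i(A)})_3 .
\]
This contradicts the choice of $i(A)$.

Finally, if $v$ were a $\delta_0/2$-isomorphism of $X$ onto a $C^*$-algebra, then
$z\star z'=v^{-1}(v(z)v(z'))$ would be an associative product within $\delta_0$ of
$*$. The proof of Theorem \ref{Counter} is complete.\qed

\section{Application to almost idempotent Markov operators}\label{Markov}

We return to the setting which motivated Kitaev's definition. For classical
channels, Theorem \ref{Separable} allows an arbitrary compact metrizable state
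space.

\begin{corollary}
For every $\delta>0$ there is $\eta>0$ with the following property. Let $S$ be a
compact metrizable space, and let $\Phi:C(S)\to C(S)$ be unital and positive, with
$\|\Phi^2-\Phi\|\le\eta$. Then there are a compact metrizable space $K$ and unital
linear maps $\Delta:C(K)\to C(S)$ and $\Upsilon:C(S)\to C(K)$, of norm at most
$1+\delta$, such that
\[
\Upsilon\Delta=\id,\qquad \|\Delta\Upsilon-\Phi\|\le\delta .
\]
\end{corollary}

\begin{proof}
Let $\Psi$ be the spectral idempotent of $\Phi$ for the part of the spectrum near
$1$. It is unital, it commutes with complex conjugation, and
$\|\Psi-\Phi\|\le C\eta$. As in \cite{Kitaev}, equip $X=\Psi(C(S))$ with the
commutative product $\Psi(xy)$.

In an ultraproduct with $\eta\to0$, the maps $\Psi$ and $\Phi$ induce the same
unital completely positive idempotent. By \cite[Theorem 3.1]{CE}, its range is a
$C^*$-algebra for this product, with the inherited norm and involution. Hence $X$
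is a separable commutative $\ep$-$C^*$-algebra, where $\ep\to0$ as $\eta\to0$,
uniformly in $S$ and $\Phi$. Let $v:X\to C(K)$ be the map constructed in the proof
of Theorem \ref{Separable}, which is unital. Take $\Delta=v^{-1}$ and
$\Upsilon=v\Psi$.
\end{proof}

\appendix
\section{Approximate representations of abelian groups}

The following is a version of the averaging arguments of Kazhdan \cite{Kazhdan}
and Johnson \cite{J88}. We include the proof because the algebra in which we use
it need not be a dual Banach algebra.

\begin{proposition}\label{Averaging}
Let $G$ be an abelian group, $X$ a Banach space, and $0<\tau\le1/180$. Let $L$ be
a map from $G$ to the bounded operators on $X$ such that
\[
L(0)=\id,\qquad \|L(g)\|\le2,\qquad \|L(g+h)-L(g)L(h)\|\le\tau .
\]
Then there is a representation $\pi$ of $G$ on an ultrapower of $X$ such that
$\|\pi(g)-L(g)\|\le12\tau$ for all $g$, where $L(g)$ acts coordinatewise.
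\end{proposition}

\begin{proof}
For an operator-valued map $\sigma$ on $G$ and a finite set $F\subset G$, put
\[
d_F(\sigma)=\sup_{g\in G,\ k\in F}\|\sigma(g+k)-\sigma(g)\sigma(k)\|.
\]
We show by induction on $j$ that for every finite $F$ there is $\sigma$ with
\begin{equation}\label{Induction}
\sigma(0)=\id,\qquad d_F(\sigma)\le2^{-j}\tau,\qquad
\sup_g\|\sigma(g)-L(g)\|\le12\tau(1-2^{-j}).
\end{equation}
For $j=0$, take $\sigma=L$.

Assume the statement for $j$, put $\theta=2^{-j}\tau$, and let $F$ be given. Since
$G$ is amenable, there is a probability measure $m$ on $G$, with finite support
$S$, such that $\|m(\cdot-k)-m\|_1\le\theta$ for $k\in F$. Choose $\sigma$
satisfying \eqref{Induction} for a finite symmetric set $F'$ which contains $S$
and $S+F$. Then $\|\sigma(g)\|\le3$ for all $g$. For $h\in F'$, the operator
$\sigma(h)$ is invertible, with inverse of norm at most $6$. For such $h$ write
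\[
a_h(g)=\sigma(g+h)\sigma(h)^{-1}=\sigma(g)+r_h(g),\qquad \|r_h(g)\|\le6\theta,
\]
and put $\sigma^+(g)=\sum_hm(h)a_h(g)$. Then $\sigma^+(0)=\id$ and
$\|\sigma^+(g)-\sigma(g)\|\le6\theta$. For $k\in F$, the identity
$a_h(g+k)=a_{h+k}(g)a_h(k)$ gives
\begin{align*}
\sigma^+(g+k)-\sigma^+(g)\sigma^+(k)
={}&\sum_hm(h)\big(r_{h+k}(g)-r_h(g)\big)\sigma(k)\\
&+\sum_hm(h)\,r_{h+k}(g)r_h(k)-\sum_{h,h'}m(h)m(h')\,r_h(g)r_{h'}(k).
\end{align*}
The norm of the right side is at most $18\theta^2+72\theta^2\le\theta/2$. This
proves \eqref{Induction} for $j+1$.

Finally, choose such a map for each pair $(j,F)$, and take their ultraproduct
along a cofinal ultrafilter on the directed set of these pairs.
\end{proof}

\end{document}
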